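\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}

\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
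\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Logarithmic differential operators and analytic spread]{When are the logarithmic differential operators generated by vector fields?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary divisor in a complex manifold, we compare the algebra of logarithmic differential operators with the subalgebra generated by logarithmic vector fields.
We prove
\begin{itemize}
\item that the algebra is a finite module over the subalgebra if and only if the Rees algebra of the logarithmic vector fields has no exceptional divisor,
\item that the two algebras then agree outside codimension $5$,
\item necessary and sufficient conditions for equality in dimension at most $4$, in projective dimension one, and for hyperplane arrangements, and
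\item that the extension is finite but not trivial for the Cartan cubic in $\C^{27}$.
\end{itemize}
The finiteness criterion also holds for the differential operators on a normal complex space.
\end{abstract}

\maketitle
\tableofcontents

\section{Logarithmic differential operators and vector fields}\label{s1}

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n\ge2$.
Write $\O$ for the holomorphic functions and $\D$ for the differential operators on $X$, $F$ for the filtration by order, and $\sigma$ for the symbol map.
The logarithmic differential operators along $D$ are those which preserve all powers of the ideal of $D$.
They form a subalgebra $\V^D_0\subset\D$, which is the term of degree $0$ of the V--filtration along $D$.
It contains the module $\Der(\log D)$ of logarithmic vector fields \cite{Sai80} and hence the algebra $\O[\Der(\log D)]$ generated by them.

F.J.~Calder\'on--Moreno \cite{Cal99} proves that $\V^D_0=\O[\Der(\log D)]$ if $D$ is free.
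This equality underlies the $\D$--module approach to the logarithmic comparison theorem for free divisors \cite{CN05}.
M.~Schulze \cite{Sch07} asks for which divisors it holds, and when $\V^D_0$ is finitely generated.
He gives a sufficient condition in terms of torsion and depth of the symmetric algebra of $\Der(\log D)$.
He also finds, by a computer calculation, an operator of order two along five generic planes in $\C^3$ which is not generated by vector fields.
His condition does not apply to five generic hyperplanes or to the quadric cone in $\C^4$, and he gives no necessary condition.

We show that the problem is governed by the analytic spread.
Let $x\in X$, $R=\O_x$, and $L=\Der(\log D)_x$.
The Rees algebra $\Rees L=R[\sigma(L)]$ is the symmetric algebra of $L$ modulo torsion.
For a prime $\p\subset R$ with residue field $\kappa(\p)$, the analytic spread of $L_\p$ is
\[
\ell(L_\p)=\dim\bigl(\Rees L\otimes_R\kappa(\p)\bigr).
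\]
It is at most $n+\hgt\p-1$ for $\p\ne0$.
Our condition is that this bound is never attained in codimension two or more:
\begin{equation}\tag{$*$}\label{star}
\ell(L_\p)\le n+\hgt\p-2\quad\text{for all primes $\p\subset R$ with $\hgt\p\ge2$.}
\end{equation}
Over the locus where $D$ is free, $\Spec\Rees L$ is the logarithmic cotangent bundle.
Condition \eqref{star} says that no divisor in $\Spec\Rees L$ lies over the complement of this locus.

\begin{thm}\label{main}
The algebra $\V^D_{0,x}$ is a finite left or right module over $\O[\Der(\log D)]_x$ if and only if \eqref{star} holds.
In this case $\V^D_{0,x}$ is a finitely generated left and right Noetherian algebra over $\O_x$.
Moreover, the two algebras then have the same localization at every prime $\p$ such that $\hgt\p\le4$ or $\pd L_\p\le1$.
\end{thm}

In particular, \eqref{star} is necessary for $\V^D_0=\O[\Der(\log D)]$ in every dimension.
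No homogeneity of $D$ is assumed and its singularities are arbitrary.
In the following cases one obtains a complete answer in elementary terms.

\begin{cor}\label{low}
\leavevmode
\begin{enumerate}
\item For $n=3$, $\V^D_0=\O[\Der(\log D)]$ if and only if $\Der(\log D)$ is locally generated by four vector fields.
\item For $n=4$, $\V^D_0=\O[\Der(\log D)]$ if and only if $\Der(\log D)$ is locally generated by five vector fields outside a discrete set, and near each point there are six logarithmic vector fields which generate $\Der(\log D)$ away from that point.
\item If $\Der(\log D)$ has projective dimension at most one everywhere, then $\V^D_0=\O[\Der(\log D)]$ if and only if, for all $j\ge1$, the locus where $\Der(\log D)$ needs at least $n+j$ generators has codimension at least $j+2$.
\end{enumerate}
\end{cor}

For hyperplane arrangements in any dimension, equality holds if and only if \eqref{star} holds and $\Rees L$ is normal (Proposition \ref{arr}).
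In general, finiteness cannot be replaced by equality in Theorem \ref{main}: Section \ref{s6} contains a counterexample with $n=27$.
We do not know whether \eqref{star} implies equality for $5\le n\le26$, and we do not decide finite generation of $\V^D_0$ when \eqref{star} fails.

The main point is the necessity of \eqref{star}.
Its commutative counterpart is a version for modules of S.~McAdam's theorem on asymptotic prime divisors \cite{McA80}.
This does not suffice, for two reasons.
A symbol need not lift to a logarithmic operator, and cancellations in $\O[\Der(\log D)]$ can produce symbols outside $\Rees L$.
We show that an exceptional divisor of the Rees algebra defines a valuation on differential operators.
The valuation controls all cancellations, and a count of multiplicities along the divisor replaces the lifting of symbols.

\section{Exceptional valuations of the Rees algebra}\label{s2}

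It costs nothing to work in the following generality.

\begin{ntn}\label{setup}
Let $R$ be the local ring of a normal complex space of dimension $n\ge2$ at a point, and $K$ its field of fractions.
The ring $R$ is excellent.
The partial derivatives with respect to a system of parameters form a basis of $K\otimes_R\Der_\C(R)$.
They generate the algebra $\D_K=K\langle\partial_1,\dots,\partial_n\rangle$, with $\gr^F\D_K=K[\xi_1,\dots,\xi_n]$.

Let $L\subset\Der_\C(R)$ be an $R$--submodule of rank $n$ such that $[L,L]\subset L$.
For a ring $R\subset B\subset K$ with $L(B)\subset B$, let $B[L]\subset\D_K$ be the ring generated by $B$ and $L$.
We set
\begin{align*}
\U&=R[L], & \V&=\bigcap_{\hgt\q=1}R_\q[L],\\
A&=R[\sigma(L)]=\Rees L, & S&=\bigcap_{\hgt\q=1}A_\q.
\end{align*}
The graded pieces of $S$ are the reflexive hulls of those of $A$.
The normalization $\bar A$ of $A$ is a finite $A$--module.
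For $\hgt\q=1$, $A_\q$ is a polynomial ring over $R_\q$, and hence $\bar A\subset S$.
\end{ntn}

\begin{exa}\label{cases}
\leavevmode
\begin{enumerate}
\item Let $R=\O_x$ and $L=\Der(\log D)_x$.
By \cite[\S2]{Sch07}, the sheaf $F_k\V^D_0$ is coherent and its sections extend across $\Sing D$.
Outside $\Sing D$ it is locally free and spanned by products of at most $k$ logarithmic vector fields.
So its stalk at $x$ is reflexive, with localization $F_kR_\q[L]$ at each prime $\q$ of height one.
Hence $\V=\V^D_{0,x}$ and $\U=\O[\Der(\log D)]_x$.
\item Let $L=\Der_\C(R)$.
The differential operators of order at most $k$ on a normal space form a reflexive sheaf, which is spanned by products of vector fields on the smooth locus.
Hence $\V$ is the ring of all differential operators on $R$.
\end{enumerate}
\end{exa}

\begin{lem}\label{pbw}
Let $R\subset B\subset K$ be a discrete valuation ring with uniformizer $t$ such that $L(B)\subset B$.
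\begin{enumerate}
\item The symbols of elements of $B[L]$ lie in $B[\sigma(L)]$, and those of elements of $tB[L]$ lie in $tB[\sigma(L)]$.
\item If $L(t)\subset tB$, then $v_B(P)=\sup\{j\in\Z\mid P\in t^jB[L]\}$ is a valuation on $\D_K$.
\end{enumerate}
\end{lem}

\begin{proof}
The $B$--module $BL$ has a basis $\theta_1,\dots,\theta_n$ and is closed under brackets.
Hence the ordered monomials $\theta^\alpha$ span $B[L]$ over $B$.
Their symbols are linearly independent over $K$.
So they form a $B$--basis of $B[L]$ and a $K$--basis of $\D_K$, and (1) follows.

If $L(t)\subset tB$, then $t^{-1}\theta t=\theta+\theta(t)/t$ for $\theta\in L$ shows that $tB[L]=B[L]t$.
The graded ring of $B[L]/tB[L]$ is a polynomial ring over $B/tB$.
So this quotient is a domain and $v_B(PP')=v_B(P)+v_B(P')$.
The inequality for sums is clear.
\end{proof}

We call $a,b\in R\setminus\{0\}$ coprime if no prime of height one contains both.
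Every prime of height at least two contains a coprime pair.

\begin{lem}\label{sat}
\leavevmode
\begin{enumerate}
\item $A\subset\gr^F\V\subset S$. If $A_\p=S_\p$ for a prime $\p$, then $\U_\p=\V_\p$.
\item If $a,b$ are coprime, then left multiplication by $b$ is injective on $\V/a\V$ and on $S/aS$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{pbw} (1) for $B=R_\q$ gives the inclusions, and the second statement in (1) follows by induction on the order.
Let $bP=aP'$ with $P,P'\in\V$.
Then $a^{-1}P=b^{-1}P'$ lies in $R_\q[L]$ whenever $\q$ misses $a$ or $b$.
Hence $a^{-1}P\in\V$.
The same argument applies to $S$.
\end{proof}

We call a prime $Q\subset\bar A$ \emph{exceptional} if $\hgt Q=1$ and $\hgt(Q\cap R)\ge2$.
If $Q$ has height one and is not exceptional, then $S\subset A_\q\subset\bar A_Q$ for a prime $\q\supset Q\cap R$ of height one.
Since $\bar A$ is the intersection of its localizations at primes of height one, this gives
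\begin{equation}\label{inter}
\bar A=S\cap\bigcap_{Q\text{ exceptional}}\bar A_Q.
\end{equation}

\begin{lem}\label{spread}
Let $\p\subset R$ be a prime of height at least two.
Then $\ell(L_\p)\le n+\hgt\p-2$ if and only if no exceptional prime lies over $\p$.
This is the case if $\bar A_\p=S_\p$.
In particular, \eqref{star} is equivalent to $\bar A=S$.
\end{lem}

\begin{proof}
As $R$ is universally catenary, a prime $Q\subset\bar A$ over $\p$ satisfies
\begin{equation}\label{dimf}
\hgt Q+\trdeg_{\kappa(\p)}\kappa(Q)=n+\hgt\p.
\end{equation}
The maximum of these transcendence degrees is $\ell(L_\p)$, which proves the first claim.
If $\bar A_\p=S_\p$, then a coprime pair in $\p$ is a regular sequence on $\bar A_\p$ by Lemma \ref{sat} (2).
So all primes over $\p$ have height at least two.
The last claim follows with \eqref{inter}.
\end{proof}

Exceptional primes are compatible with the non--commutative structure.

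\begin{prp}\label{val}
Let $Q$ be exceptional.
Then $B=\bar A_Q\cap K$ is a discrete valuation ring containing $R$, and its uniformizer $t$ satisfies
\[
L(B)\subset B,\qquad L(t)\subset tB,\qquad B[\sigma(L)]\subset\bar A_Q,\qquad tB[\sigma(L)]\subset Q\bar A_Q.
\]
\end{prp}

\begin{proof}
The valuation of $\bar A_Q$ is non--trivial on $K$ since $Q\cap R\ne0$.
This gives the first claim and the last two inclusions.

Each $\theta\in L$ acts on $K[\xi]$ by the Lie derivative, which is the derivation extending $\theta$ on $K$ and $[\theta,-]$ on vector fields.
It preserves $A$ because $[L,L]\subset L$.
By A.~Seidenberg \cite{Sei66}, a derivation of a Noetherian domain containing $\mathbb{Q}$ preserves the normalization.
So $\theta$ preserves $\bar A$, $\bar A_Q$, and $B$.

It remains to show that $\theta(Q)\subset Q$.
Let $\fa\ne0$ be the image of the evaluation map
\[
\textstyle\bigwedge^nL\otimes_R\Hom_R(\bigwedge^nL,R)\longrightarrow R.
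\]
The Lie derivative acts on both factors, and the Leibniz rule gives $\theta(\fa)\subset\fa$.
Let $\p=Q\cap R$.
If $\fa\not\subset\p$, then $L_\p$ is free by Cramer's rule.
Then $\bar A_\p$ is a polynomial ring over $R_\p$ and $\hgt Q\ge\hgt\p\ge2$, a contradiction.
So $Q$ contains $\fa$ and is a minimal prime of the $\theta$--stable ideal $\fa\bar A$.
In a Noetherian ring containing $\mathbb{Q}$, such a prime is $\theta$--stable \cite{Sei67}.
\end{proof}

\section{Finiteness over the algebra generated by vector fields}\label{s3}

We recall the multiplicities of filtered modules, see \cite[App.\,D]{HTT08}.
Let $\V$ be a positively filtered ring such that $G=\gr\V$ is commutative and Noetherian.
Let $M$ be a finitely generated right $\V$--module and $Q'\subset G$ a prime.
The support of $\gr M$ does not depend on the choice of a good filtration on $M$.
If $Q'$ is minimal in this support, or does not belong to it, then the same holds for the length $e_{Q'}(M)$ of $(\gr M)_{Q'}$.
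Filtrations induced on submodules and quotients are good, and $e_{Q'}$ is additive on short exact sequences.

\begin{thm}\label{general}
In the setting of Notation \ref{setup}, the following are equivalent:
\begin{enumerate}
\item $\V$ is a finite left or right $\U$--module.
\item $\gr^F\V$ is a finite $A$--module.
\item $S=\bar A$.
\item Condition \eqref{star} holds.
\end{enumerate}
In this case $\V$ is a finite $\U$--module on both sides, a finitely generated algebra over $R$, and left and right Noetherian.
\end{thm}

\begin{proof}
Set $G=\gr^F\V$.
Conditions (3) and (4) are equivalent by Lemma \ref{spread}, and (3) implies (2) by Lemma \ref{sat} (1).
If (2) holds, then operators whose symbols generate $G$ over $A$ generate $\V$ over $\U$ on either side, by induction on the order.
Also $G$ is Noetherian, and hence so is $\V$.
It remains to deduce (4) from (1).

Let $Q$ be any exceptional prime, and $B$ and $t$ as in Proposition \ref{val}.
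By Lemma \ref{pbw} (2), $v_B$ is a valuation on $\D_K$.
It is non--negative on $\U$, and so it is bounded below on $\V$ by (1).
Since $\V$ is a ring and $v_B(P^k)=kv_B(P)$, it is non--negative on $\V$.
This means that
\begin{equation}\label{incl}
\V\subset B[L].
\end{equation}
By Lemma \ref{pbw} (1) and Proposition \ref{val}, it follows that $G\subset\bar A_Q$.
As this holds for all exceptional $Q$ and $G\subset S$, \eqref{inter} gives $A\subset G\subset\bar A$.
In particular, $G$ is a finitely generated $R$--algebra and a domain.

Now assume that an exceptional prime $Q$ exists, and set $Q'=Q\cap G$.
Formula \eqref{dimf} holds for $G$ as well, and $\bar A$ is finite over $G$.
Hence $\hgt Q'=1$.
Choose coprime $a,b\in Q\cap R$ and consider the right $\V$--module
\[
M=\V/a\V.
\]
Since $\gr M=G/aG$, the prime $Q'$ is minimal in its support and $e_{Q'}(M)$ is finite.
Left multiplication by $b$ is an endomorphism of $M$, and it is injective by Lemma \ref{sat} (2).
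Its cokernel is $\V/I$, where $I=a\V+b\V$.
Additivity gives
\[
e_{Q'}(\V/I)=e_{Q'}(M)-e_{Q'}(M)=0.
\]
On the other hand, $a,b\in tB$, and so $I\subset tB[L]$ by \eqref{incl}.
By Lemma \ref{pbw} (1) and Proposition \ref{val}, the symbol of every element of $I$ lies in $Q\bar A_Q\cap G=Q'$.
So $Q'$ belongs to the support of $\gr(\V/I)=G/\gr I$ and $e_{Q'}(\V/I)>0$.
This contradiction shows that there is no exceptional prime, and (4) follows from Lemma \ref{spread}.
\end{proof}

With Example \ref{cases} (1), this proves the first two statements of Theorem \ref{main}.
The following lemma turns \eqref{star} into a statement on the number of generators.

\begin{lem}\label{red}
Let $\p\subset R$ be a prime and $m\ge\ell(L_\p)$.
Assume that $\Sym L_\q=A_\q$ for all primes $\q\subsetneq\p$.
Then there is a map $R_\p^m\to L_\p$ which is surjective on the punctured spectrum of $R_\p$.
\end{lem}

\begin{proof}
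Since $\kappa(\p)$ is infinite, Noether normalization gives $\delta_1,\dots,\delta_m\in L_\p$ such that $A\otimes_R\kappa(\p)$ is finite over the algebra generated by their symbols.
By Nakayama's lemma, the ideal of $A_\p$ generated by these symbols contains all elements of large degree.
For $\q\subsetneq\p$, the same then holds in the polynomial ring $A\otimes_R\kappa(\q)=\Sym(L\otimes_R\kappa(\q))$.
Hence the $\delta_i$ span $L\otimes_R\kappa(\q)$.
\end{proof}

Theorem \ref{general} also applies to Example \ref{cases} (2).
J.~Becker \cite{Bec78} and C.J.~Rego \cite{Reg77} show that the differential operators on a variety with locally free tangent sheaf are generated by vector fields.
In codimension two there is a converse.

\begin{cor}
Assume that the ring of differential operators on $R$ is a finite module over $R[\Der_\C(R)]$.
Then $\Der_\C(R)$ is free at all primes of height two.
\end{cor}

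\begin{proof}
Let $L=\Der_\C(R)$ and $\hgt\p=2$.
By Theorem \ref{general} and Lemma \ref{red}, there is a map $R_\p^n\to L_\p$ which is an isomorphism in codimension one.
Both modules are reflexive, so it is an isomorphism.
\end{proof}

\section{Small codimension and projective dimension one}\label{s4}

From now on $R$ is regular.
In this section $L$ is reflexive, as is $\Der(\log D)_x$ by \cite[Cor.\,1.7]{Sai80}.
Then $L_\p$ is free for $\hgt\p\le2$, and $\pd L_\p\le1$ for $\hgt\p\le3$.
We denote by $\mu$ the minimal number of generators.

A free resolution $0\to E\to H\to L_\p\to0$ gives rise to complexes
\begin{equation}\label{kos}
\textstyle\cdots\to\bigwedge^2E\otimes\Sym^{k-2}H\to E\otimes\Sym^{k-1}H\to\Sym^kH
\end{equation}
with cokernel $\Sym^kL_\p$.
Up to homotopy they do not depend on the resolution.
The next lemma belongs to the theory of symmetric algebras in projective dimension one, due to L.~Avramov \cite{Avr81}, C.~Huneke \cite{Hun81}, and A.~Simis and W.V.~Vasconcelos \cite{SV81}.
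We include the short proof.

\begin{lem}\label{pd1}
Let $\pd L_\p\le1$ and $\mu(L_\q)\le n+\hgt\q-2$ for all primes $\q\subset\p$ of height at least two.
Then the complexes \eqref{kos} are acyclic and $\Sym L_\p=A_\p=S_\p$.
\end{lem}

\begin{proof}
We use induction on $h=\hgt\p$, the case $h\le2$ being trivial.
For the minimal resolution, $E$ has rank $\mu(L_\p)-n\le h-2$.
So \eqref{kos} has length at most $h-2$, and it is acyclic on the punctured spectrum by induction.
By the acyclicity lemma \cite[Lem.\,1.8]{PS73}, it is a resolution.
Hence $\Sym^kL_\p$ has depth at least two.
It is reflexive on the punctured spectrum, and therefore reflexive.
\end{proof}

\begin{prp}\label{pd1iff}
Assume \eqref{star}.
If $\pd L_\p\le1$, then the hypothesis of Lemma \ref{pd1} holds.
\end{prp}

\begin{proof}
We use induction on $h=\hgt\p$ and may assume that $h\ge3$.
By induction and Lemmata \ref{pd1} and \ref{red}, there is a map $\phi\colon R_\p^{n+h-2}\to L_\p$ whose cokernel has finite length.
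Let $0\to R_\p^r\to R_\p^{n+r}\to L_\p\to0$ be a resolution.
Then the cokernel of $\phi$ is presented by a matrix with $n+r$ rows and $n+r+h-2$ columns.
If its maximal minors generate a proper ideal, then this ideal has height at most $h-1$ \cite[Thm.\,13.10]{Mat86}.
Hence the cokernel is zero and $\mu(L_\p)\le n+h-2$.
\end{proof}

In height four the module $L_\p$ can have projective dimension two, and its symmetric algebra can have torsion.
The Rees algebra is still reflexive, because a bundle of rank two has a trivial second exterior power.

\begin{prp}\label{ht4}
Let $\hgt\p=4$ and $\mu(L_\q)\le n+1$ for all primes $\q\subsetneq\p$.
Assume that there is a map $\phi\colon H=R_\p^{n+2}\to L_\p$ which is surjective on the punctured spectrum $Y$ of $R_\p$.
Then $A_\p=S_\p$.
\end{prp}

\begin{proof}
We work with sheaves on $Y$.
There $L$ has projective dimension at most one, and so $E=\ker\phi$ is locally free of rank two.
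Since $R_\p$ is regular of dimension four, $\bigwedge^2E\cong\O_Y$ and $H^1(Y,\O_Y)=H^2(Y,\O_Y)=0$.
By Lemma \ref{pd1}, the complex \eqref{kos} is acyclic on $Y$, and $H^0(Y,\Sym^kL)$ is the piece $S_{\p,k}$ of degree $k$ of $S_\p$.
Fix $k\ge1$ and consider the commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&E\otimes\Sym^{k-1}H&\to&H\otimes\Sym^{k-1}H&\to&L\otimes\Sym^{k-1}H&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&Z&\to&\Sym^kH&\to&\Sym^kL&\to&0.
\end{array}
\]
The left vertical map is surjective with kernel $\bigwedge^2E\otimes\Sym^{k-2}H$, which is free.
So it is surjective on $H^1$.
The connecting map of the first row is surjective since $H^1(Y,\O_Y)=0$.
Hence the composition
\[
L_\p\otimes\Sym^{k-1}H=H^0(Y,L\otimes\Sym^{k-1}H)\to S_{\p,k}\to H^1(Y,Z)
\]
is surjective.
The kernel of the last map is the image of $\Sym^kH$.
So $S_{\p,k}$ is the sum of the images of $L_\p\otimes\Sym^{k-1}H$ and $\Sym^kH$, and both lie in $A_\p$.
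\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume \eqref{star}.
If $\pd L_\p\le1$, and in particular if $\hgt\p\le3$, then $\Sym L_\p=A_\p=S_\p$ by Proposition \ref{pd1iff} and Lemma \ref{pd1}.
If $\hgt\p=4$, then Proposition \ref{pd1iff} and Lemma \ref{red} give the hypotheses of Proposition \ref{ht4}, and again $A_\p=S_\p$.
In both cases $\U_\p=\V_\p$ by Lemma \ref{sat} (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
We argue in the stalk at a point.
The condition in (3) is the hypothesis of Lemma \ref{pd1} at the maximal ideal, and the condition in (2) is the hypothesis of Proposition \ref{ht4}.
So they are sufficient by Lemma \ref{sat} (1).
Conversely, $\U=\V$ implies \eqref{star} by Theorem \ref{general}, and we have just seen that \eqref{star} implies these hypotheses.
Finally, (1) is the case $n=3$ of (3).
\end{proof}

\begin{exa}
Let $D\subset\C^3$ be the cone over a reduced plane curve $f=0$.
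Then $\Der(\log D)$ is the direct sum of the multiples of the Euler vector field and the syzygies of the partial derivatives of $f$.
So $\V^D_0$ is generated by vector fields if and only if these syzygies have at most three generators.
Otherwise $\V^D_0$ is not even a finite module over $\O[\Der(\log D)]$.
\end{exa}

\section{Example of hyperplane arrangements}\label{s5}

Let $D\subset\C^n$ be a central hyperplane arrangement, $R=\O_0$, and $L=\Der(\log D)_0$.
Here all symbols lift, since the logarithmic operators decompose into homogeneous parts with respect to the order, see P.~Holm \cite{Hol04}.

\begin{prp}\label{arr}
For a hyperplane arrangement, $\V=\U$ if and only if \eqref{star} holds and $\Rees L$ is normal.
\end{prp}

\begin{proof}
By Lemma \ref{spread}, the condition means that $A=S$, and it is sufficient by Lemma \ref{sat} (1).

Let $\nu\colon K[\xi]\to\D_K$ be the $K$--linear bijection with $\nu(\xi^\alpha)=\partial^\alpha$.
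It does not depend on the choice of linear coordinates.
If $\q=(x_1)$ defines a hyperplane of $D$, then $R_\q[L]$ has the basis $x_1^{\alpha_1}\partial^\alpha$, and so it equals $\nu(A_\q)$.
At the other primes of height one this equality is trivial.
Hence $\V=\nu(S)$.

For $\delta\in L$, let $\nabla_\delta$ be the derivation of $K[\xi]$ which applies $\delta$ to the coefficients.
Then $\delta\cdot\nu(s)=\nu(\sigma(\delta)s+\nabla_\delta s)$.
For $\delta'\in L$, the vector field with symbol $\nabla_\delta\sigma(\delta')$ maps a linear form $l$ to $\delta(\delta'(l))$, and so it is logarithmic.
Thus $\nabla_\delta$ preserves $A$, and $\U\subset\nu(A)$.
Hence $\V=\U$ implies $S=A$.
\end{proof}

\begin{lem}\label{koszul}
Let $z_1,\dots,z_h$ be part of a coordinate system.
If $L$ is the direct sum of a free module and the module of syzygies of $z_1,\dots,z_h$, then $A=S$.
\end{lem}

\begin{proof}
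A free summand adjoins the same variables to $A$ and $S$, so we may omit it.
Then $A\subset R[u_1,\dots,u_h]$ is generated by the elements $z_iu_j-z_ju_i$, and $S$ is contained in the kernel of the derivation $\sum_iz_i\partial/\partial u_i$.
In $\C[z,u]$, this kernel is the ring of invariants of $h$ plane vectors under a maximal unipotent subgroup of $\SL_2$.
By the first fundamental theorem for $\SL_2$ \cite[Ch.\,II]{Wey39}, applied with one additional vector, it is generated by the $z_i$ and the $z_iu_j-z_ju_i$.
The claim follows since $R$ is flat over $\C[z]$.
\end{proof}

\begin{prp}\label{generic}
Let $D\subset\C^n$, $n\ge3$, consist of $r>n$ hyperplanes, any $n$ of which meet only at $0$.
If $r=n+1$, then $\V=\U$.
If $r\ge n+2$, then $\V$ is not a finite $\U$--module.
\end{prp}

\begin{proof}
Let $l_1,\dots,l_r$ be the linear forms defining $D$ and $c=r-n$.
The map $\delta\mapsto(\delta(l_i)/l_i)_i$ identifies $L$ with the vectors $a\in R^r$ such that $\sum_i\lambda_il_ia_i=0$ for all relations $\sum_i\lambda_il_i=0$.
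The Euler vector field is $(1,\dots,1)$.
So $L\cong R\oplus L_0$, where $L_0$ is the kernel of a matrix of linear forms $R^{r-1}\to R^c$.
By genericity this matrix is surjective outside $0$.
For $c=1$, Lemmata \ref{koszul} and \ref{sat} (1) apply.

Let $c\ge2$.
The Buchsbaum--Rim complex of the matrix is exact \cite[\S A2.6]{Eis95}, and so $L_0$ is generated by vectors of degree $c$.
Let $T$ be the kernel of $\O^{r-1}\to\O(1)^c$ on $\PP^{n-1}$.
The generators of $L_0$ generate the bundle $T(c)$ of rank $n-1$.
They define a morphism on the variety $\Proj\Sym T(c)$ of dimension $2n-3$, and its image has dimension $\ell(L_0)-1$.
The top self--intersection number $s$ of the tautological bundle is the coefficient of $\zeta^{n-1}$ in the inverse of the total Chern class of the dual of $T(c)$, which is
\[
\frac{(1-(c+1)\zeta)^c}{(1-c\zeta)^{c+n-1}}=\sum_{j\ge0}\binom cj\frac{(-\zeta)^j}{(1-c\zeta)^{n-1+j}}.
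\]
Hence
\[
s=\sum_{j\ge0}(-1)^js_j,\qquad s_j=\binom cj\binom{2n-3}{n-1-j}c^{n-1-j}.
\]
Here $s_0=s_1$ and $s_2>0$, and $s_{j+1}<s_j$ whenever $j\ge1$ and $s_j\ne0$.
So $s>0$ and the morphism is generically finite.
Therefore $\ell(L)=\ell(L_0)+1=2n-1$, and \eqref{star} fails at the maximal ideal.
\end{proof}

For $n=3$ and $r=5$ this explains the counterexample in \cite{Sch07}.
Lemma \ref{koszul} also shows that $\V^D_0$ is generated by vector fields in the two examples in $\C^4$ which are left undecided there.

\section{Example of the Cartan cubic}\label{s6}

Let $f$ be the cubic form on $X=\C^{27}$ which is invariant under $E_6$, and $D=(f)$.
Let $\g$ be the Lie algebra of $\Gamma=E_6\times\C^*$, where $\C^*$ acts by scalars.
We use the following classical facts, see \cite{SK77}.
The logarithmic vector fields along $D$ vanish at $0$, and the linear ones are exactly the elements of $\g$.
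The $\Gamma$--orbits are $X\setminus D$, $D\setminus\Sing D$, $\Sing D\setminus\{0\}$, and $\{0\}$.
At a point $e$ of the third orbit there is a transversal slice $\C^{10}$ on which $f$ is a non--degenerate quadratic form.
A subgroup of the stabilizer of $e$ acts on this slice by all rotations and homotheties.

We also use a theorem of S.~Helgason \cite{Hel92} on the symmetric space $\{f=1\}=E_6/F_4$.
Its algebra of invariant differential operators is commutative and finite over the image of the centre of the enveloping algebra of $E_6$, and it is strictly larger than this image.

\begin{prp}\label{e6}
The algebra $\V^D_{0,0}$ is a finite module over $\O[\Der(\log D)]_0$, but the two are not equal.
\end{prp}

\begin{proof}
Near $e$, the divisor $D$ is the product of $\C^{17}$ and a quadric cone in $\C^{10}$.
The logarithmic vector fields of the cone are generated by its Euler vector field and the rotations, and the latter generate the syzygies of the ten coordinates.
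So $\g$ generates $\Der(\log D)$ near $e$, and Lemma \ref{koszul} applies at $e$.
Every neighbourhood of $e$ meets the two larger orbits.
Hence $\g$ generates $\Der(\log D)$ on $X\setminus\{0\}$, and the graded pieces of the Rees algebra are reflexive there.

Let $R=\O_0$ and $L=R\g$ in Notation \ref{setup}.
Then $\V=\V^D_{0,0}$, since $\V$ depends only on the localizations of $L$ in height one.
By Lemma \ref{spread}, the inequality in \eqref{star} holds at all primes except possibly the maximal ideal $\m$.
As $\g$ consists of linear vector fields, $A/\m A=\C[\sigma(\g)]$.
The dimension of this algebra is the generic rank of the moment map $T^*X\to\g^*$, which is the dimension of a generic $\Gamma$--orbit in $T^*X$.
Let $f^*$ be the invariant cubic on the dual space.
Then $\langle x,\xi\rangle$ and $f(x)f^*(\xi)$ are algebraically independent $\Gamma$--invariants.
Hence $\ell(L)\le2\cdot27-2$, and \eqref{star} holds.
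By Theorem \ref{general}, $\V$ is finite over $R[\g]$, and so over $\O[\Der(\log D)]_0$.

Let $P$ be an invariant differential operator on $\{f=1\}$ which does not come from the centre of the enveloping algebra of $E_6$.
Multiplication $\{f=1\}\times\C^*\to X\setminus D$ is a covering whose deck transformations lie in $\Gamma$.
So $P$ defines a $\Gamma$--invariant algebraic differential operator on $X\setminus D$.
It satisfies a monic equation with coefficients in $R[\g]$.
For $\q=(f)$, Lemma \ref{pbw} (2) therefore gives $v_{R_\q}(P)\ge0$.
Since $P$ has no other poles, $P\in\V$.

Assume that $P\in\O[\Der(\log D)]_0$.
Assign to $x^\alpha\partial^\beta$ the degree $|\alpha|-|\beta|$.
Then $P$ is homogeneous of degree $0$.
Functions and logarithmic vector fields have no terms of negative degree, and their terms of degree $0$ lie in $\C$ and $\g$.
So $P$ is in the image of the enveloping algebra of $\g$.
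As $P$ is invariant and $\Gamma$ is reductive, it comes from the centre.
This centre is generated by the Euler vector field and the centre for $E_6$.
Applying $P$ to functions which are homogeneous of degree $0$ now contradicts its choice.
\end{proof}

\end{document}
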